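# Carroll–Schrödinger Equation and Algebra in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract:** The Carroll–Schrödinger algebra is the symmetry of a Carrollian counterpart of the Schrödinger equation in $1+1$ dimensions. Its known higher-dimensional versions give up either ordinary translations or isotropy. We show that both can be kept within a finite-dimensional Lie algebra. In $d$ spatial dimensions this algebra is $\mathfrak{sl}(d+1,\mathbb R)\ltimes(\mathbb R^{d+1}\oplus\Lambda^2\mathbb R^{d+1})$. The mass becomes a vector, and the special transformations become projective. We prove that every finite-dimensional extension with Carroll translations and boosts, nonzero mass and commuting special generators contains this algebra. From the tachyon equation we derive a local wave equation that realizes it. For every $d\ge2$ we construct an interacting action whose linear point symmetries are exactly this algebra and a constant phase. We also find all such symmetries of the earlier radial equation, compute the free transition amplitude, and show that the vector-valued mass cannot be avoided.

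## I. Introduction

Sending the speed of light to infinity contracts the Poincaré algebra to the Galilei algebra, while sending it to zero gives the Carroll algebra [1]. Much of the interest in the second limit comes from its relation to the BMS symmetry of flat space [2]. On the Galilean side there is a standard wave equation in every dimension, together with a finite-dimensional symmetry algebra that includes the mass [3].

A Carrollian counterpart was obtained in Ref. [4] from a tachyon in $1+1$ dimensions (the equation also appears in [5]). It reads $(i\partial_x+\frac1{2m}\partial_t^2)\psi=0$. Its symmetry algebra $\mathfrak{carrsch}(1+1)$ has the nonzero brackets

$$
\begin{aligned}
&[P,B]=H, &&[H,B]=M, &&[P,K]=D, &&[H,K]=B,\\
&[P,D]=2P, &&[D,K]=2K, &&[H,D]=H, &&[D,B]=B.
\end{aligned}\tag{1}
$$

In higher dimensions, Ref. [4] proposed the radial equation

$$
\Big(i\nabla_x+\frac1{2m}\partial_t^2\Big)\psi=0,\qquad \nabla_x=\partial_r+\frac{d-1}{2r},\qquad r=|x|. \tag{2}
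$$

That paper found a Jacobi obstruction to extending (1), and left open both the extension and the symmetry algebra of (2).

Several works have since addressed these questions. The classification in Ref. [6] finds an algebra of type (1) only for $d=1$, within an ansatz that admits no additional generators. Building on [7], Ref. [8] gives symmetries of (2) in any dimension. There the translations are replaced by $(x_i/r)\nabla_x$, and $[P_i,B_j]=(x_ix_j/r^2)H$. The result is an algebroid with position-dependent structure functions and a preferred origin. Ref. [9] keeps a central mass by selecting one spatial direction. The postcarrollian algebras of [10,11] keep translations and rotations and have $[H,B_i]\neq0$, but they contain no special generators.

Our main objective is an extension of (1) with constant structure constants that contains ordinary translations, rotations and Carroll boosts. Section II derives a wave equation for this purpose. Section III constructs the algebra and proves that it is the unique smallest one, under hypotheses stated there.

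Section IV determines all linear point symmetries of the free theory and of (2). It then gives interactions that reduce the former to the finite-dimensional algebra and a phase. Section V treats quantization, and Section VI explains why the mass must be a vector.

We set $c=\hbar=1$. Indices $i,j,\ldots$ run over $1,\ldots,d$, and $A,B,\ldots$ over $0,\ldots,d$. We write $\partial_i=\partial/\partial x^i$, and $\partial_v$ for the gradient in $v$.

## II. Carroll–Schrödinger equation

We start from the tachyon equation in $d+1$ dimensions, with the rescaling $t\to\epsilon t$, $m\to m/\epsilon^2$ of Ref. [4]:

$$
\big(-\epsilon^{-2}\partial_t^2+\partial_i\partial_i+\epsilon^{-4}m^2\big)\Phi=0. \tag{3}
$$

Its zero-energy momenta form a sphere. The radial phase that leads to (2) selects an origin in space. Instead, we select a point $v=mn$, with $|n|=1$, and write $\Phi=e^{-iv\cdot x/\epsilon^2}\psi$. Then (3) becomes

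$$
\Big(\mathbb K-\frac{\epsilon^2}{2}\partial_i\partial_i\Big)\psi=0,\qquad \mathbb K:=i\,v\cdot\partial+\tfrac12\partial_t^2 . \tag{4}
$$

The limit $\epsilon\to0$ gives

$$
\boxed{\ \big(i\,v\cdot\partial+\tfrac12\partial_t^2\big)\,\psi(t,x,v)=0\ } \tag{5}
$$

We call $v\in\mathbb R^d\setminus\{0\}$ the mass vector. For $d=1$, the values $v=\pm m$ give the two equations of Ref. [4].

The limit also holds for solutions. For $k\perp n$, the wave $e^{i(Et+k\cdot x-p\,n\cdot x)}$ solves (4) if $2mp+\epsilon^2(p^2+k^2)=E^2$. One root is

$$
p_\epsilon=\frac{E^2-\epsilon^2k^2}{m+\sqrt{m^2+\epsilon^2(E^2-\epsilon^2k^2)}},\qquad \Big|p_\epsilon-\frac{E^2}{2m}\Big|=\frac{\epsilon^2(p_\epsilon^2+k^2)}{2m}.
$$

Superpose these waves with an integrable, compactly supported amplitude in $(E,k)$. For small $\epsilon$, the resulting exact solutions obey $|\psi_\epsilon-\psi_0|\le C\epsilon^2|n\cdot x|$, where $\psi_0$ solves (5).

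Each $v$ labels a separate expansion of a tachyon of mass $|v|$, much like a patch of a Fermi surface [12]. We keep all of them as independent fields, with the action

$$
\boxed{\ I_0=\int dt\,d^dx\,d^dv\ \psi^*\,\mathbb K\,\psi\ } \tag{6}
$$

The radial equation is a restriction of this theory. If $\psi$ solves (5), then $r^{-(d-1)/2}\psi(t,x,mx/r)$ solves (2), because $x/r$ is constant along rays. Thus (2) describes only the lines through the origin, whereas (5) describes all lines.

## III. Carroll–Schrödinger algebra

### A. Finite-dimensional extension

After the phase in $\Phi$ is removed, the Lorentz boost $x_i\partial_t+\epsilon^2t\partial_i$ of (3) becomes $x_i\partial_t-iv_it+\epsilon^2t\partial_i$. Its limit is the boost $B_i$ below. With $\mathcal E:=t\partial_t+x\cdot\partial-v\cdot\partial_v+\frac12$, we introduce

$$
\begin{aligned}
&H=\partial_t,\qquad P_i=\partial_i,\qquad B_i=x_i\partial_t-iv_it,\\
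&M_i=-iv_i,\qquad S_{ij}=-i(x_iv_j-x_jv_i),\\
&D_{ij}=\delta_{ij}\,\mathcal E+x_j\partial_i+v_j\partial_{v_i},\\
&K_i=x_i\,\mathcal E+v_i\,x\cdot\partial_v-\tfrac i2v_it^2 .
\end{aligned}\tag{7}
$$

As shown in Appendix A, their nonzero brackets are

$$
\boxed{\
\begin{aligned}
&[P_i,B_j]=\delta_{ij}H, &&[H,B_i]=M_i,\\
&[B_i,B_j]=S_{ij}, &&[P_k,S_{ij}]=\delta_{ki}M_j-\delta_{kj}M_i,\\
&[P_i,K_j]=D_{ij}, &&[H,K_i]=B_i,\\
&[K_i,M_j]=-S_{ij}, &&[H,D_{ij}]=\delta_{ij}H,\\
&[P_k,D_{ij}]=\delta_{ij}P_k+\delta_{jk}P_i, &&[D_{ij},K_k]=\delta_{ij}K_k+\delta_{ik}K_j,\\
&[D_{ij},B_k]=\delta_{ik}B_j, &&[D_{ij},M_k]=\delta_{ik}M_j-\delta_{ij}M_k,\\
&[D_{ij},S_{kl}]=\delta_{ik}S_{jl}+\delta_{il}S_{kj},\quad &&[D_{ij},D_{kl}]=\delta_{il}D_{kj}-\delta_{jk}D_{il}.
\end{aligned}\ }\tag{8}
$$

We denote this algebra by $\mathfrak{carrsch}(d+1)$. For $d=1$, the $v$-derivatives cancel in (7), and we recover the generators of Ref. [4] with weight $1/2$. For any $d$, contracting all indices with one unit vector reduces (8) to (1). Every spatial direction therefore carries a copy of the $1+1$ algebra.

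The rotations are $J_{ij}=D_{ji}-D_{ij}$. The isotropic dilatation $D_{ii}/d$ has dynamical exponent $z=d/(d+1)$, and the symmetric traceless part of $D_{ij}$ generates shears. The spacetime part of $K_i$ is the projective vector field $x_i(t\partial_t+x\cdot\partial)$. It lies within the ansatz of Ref. [6], but is excluded there because its brackets produce shears.

The structure becomes clear if we set

$$
\begin{aligned}
&Y_0=H,\quad Y_i=B_i,\qquad Z_{0i}=M_i,\quad Z_{ij}=S_{ij},\\
&T_{0i}=P_i,\quad T_{i0}=-K_i,\quad T_{00}=-\mathcal E,\quad T_{ij}=x_i\partial_j+v_i\partial_{v_j},
\end{aligned}\tag{9}
$$

with $Z_{AB}$ antisymmetric. Then $D_{ij}=T_{ji}-\delta_{ij}T_{00}$, and (8) follows from

$$
\begin{aligned}
&[T_{AB},T_{CD}]=\delta_{BC}T_{AD}-\delta_{AD}T_{CB}, &&[T_{AB},Y_C]=\delta_{BC}Y_A,\\
&[T_{AB},Z_{CD}]=\delta_{BC}Z_{AD}+\delta_{BD}Z_{CA},\quad &&[Y_A,Y_B]=Z_{AB}.
\end{aligned}\tag{10}
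$$

Only traceless combinations of the $T_{AB}$ occur in (7). Hence, with $V=\mathbb R^{d+1}$,

$$
\boxed{\ \mathfrak{carrsch}(d+1)=\mathfrak{sl}(V)\ltimes(V\oplus\Lambda^2V),\qquad \dim=\tfrac12(d+2)(3d+1)\ } \tag{11}
$$

Two ingredients of this algebra are known. The subalgebra spanned by $H,P,B,J,M,S$ is a truncation of the postcarrollian expansion [10,11]. Abstractly, (11) is the derived algebra of a parabolic subalgebra of $\mathfrak{so}(d+2,d+1)$ that occurs in the geometry of free distributions [13,14]. For $d=1$, the parabolic description of the Schrödinger algebra is given in [15]. Our contribution is the identification of (11) as the extension of (1), and the results that follow.

### B. Uniqueness

Let $\mathfrak g$ be a finite-dimensional real Lie algebra with elements $H,P_i,B_i,K_i$. Write $P_n=n\cdot P$, and similarly for other vectors. Assume the following.

1. The Carroll relations $[P_i,H]=0$ and $[P_i,B_j]=\delta_{ij}H$ hold.
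2. For every unit vector $n$, the elements $H,P_n,B_n,K_n$, together with $[P_n,K_n]$ and $M_n=[H,B_n]$, obey the $1+1$ algebra (1). Moreover, $M_n\ne0$ for some $n$.
3. The special generators commute: $[K_i,K_j]=0$.

**Then $\mathfrak g$ has a subalgebra isomorphic to $\mathfrak{carrsch}(d+1)$ that contains $H$ and the $B_i$. In particular, $\dim\mathfrak g\ge\frac12(d+2)(3d+1)$, with equality only if $\mathfrak g\cong\mathfrak{carrsch}(d+1)$.**

To prove this, let $V$ be the span of $H$ and the $B_i$. Since $M_n\neq0$ for some $n$, we have $H\ne0$. Acting with the $P_i$ then shows that $\dim V=d+1$.

Assumption 2 gives $[H,K_i]=B_i$ and, by polarization, $[K_i,B_j]+[K_j,B_i]=0$. Assumption 3 and the Jacobi identity give

$$
0=[H,[K_i,K_j]]=[K_i,B_j]-[K_j,B_i].
$$

Therefore $[K_i,B_j]=0$. It follows that $P_i$ and $K_i$ preserve $V$ and act on it as the elementary matrices $E_{0i}$ and $-E_{i0}$. These generate $\mathfrak{sl}(V)$. By Levi's theorem, the algebra generated by $P_i,K_i$ has a subalgebra $\mathfrak s$ that maps isomorphically onto $\mathfrak{sl}(V)$.

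The bracket $\Lambda^2V\to[V,V]$ is nonzero and $\mathfrak s$-equivariant. Since $\Lambda^2V$ is irreducible, this map is an isomorphism.

Next consider $[a,[b,c]]$ for $a,b,c\in V$. Assumption 2 gives $[H,[H,c]]=0$ for all $c\in V$. The automorphisms generated by $\exp(\operatorname{ad}\mathfrak s)$ act on $V$ as $SL(V)$, which is transitive on nonzero vectors. Thus $[a,[a,c]]=0$ for all $a,c\in V$. The triple bracket is then totally antisymmetric, and the Jacobi identity makes it vanish.

So $\mathfrak n=V+[V,V]$ is two-step nilpotent. The intersection $V\cap[V,V]$ is an $\mathfrak s$-submodule of $V$ that commutes with $V$. It is zero because $V$ is irreducible and not abelian. Finally, $\mathfrak s\cap\mathfrak n$ is a nilpotent ideal of the simple algebra $\mathfrak s$, so it is zero too. Hence $\mathfrak s+\mathfrak n$ is the algebra (11), which completes the proof.

This accounts for the obstruction met in [4,6]. Under assumptions 1–3, the vector mass, the noncommuting boosts and the shears are all forced.

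## IV. Symmetries of the action

By a symmetry we mean a linear point symmetry, the class used in Ref. [4]. This is a variation $\delta\psi=\mathbb X\psi$ that preserves the action for all smooth compactly supported $\psi$. Here $\mathbb X$ is a smooth real vector field plus a smooth complex function $f$.

Let $\operatorname{div}\mathbb X$ denote the divergence of the vector field. Since $\mathbb X^\dagger=-\mathbb X+2\operatorname{Re}f-\operatorname{div}\mathbb X$, the invariance condition $\mathbb X^\dagger\mathbb K+\mathbb K\mathbb X=0$ for (6) reads

$$
[\mathbb K,\mathbb X]=R\,\mathbb K,\qquad R=\operatorname{div}\mathbb X-2\operatorname{Re}f. \tag{12}
$$

### A. Invariance

The action (6) is invariant under $\mathfrak{carrsch}(d+1)$. Since $H,P_i,K_i$ generate the algebra, and the first two are clearly symmetries, it suffices to check $K_i$. We find

$$
\begin{aligned}
[\,iv\cdot\partial,K_i\,]&=2x_i\,(iv\cdot\partial)+iv_i\big(t\partial_t+\tfrac12\big),\\
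[\,\tfrac12\partial_t^2,K_i\,]&=x_i\partial_t^2-iv_i\big(t\partial_t+\tfrac12\big),
\end{aligned}
$$

so $[\mathbb K,K_i]=2x_i\mathbb K$. The $t$, $x$ and $v$ components of $K_i$ contribute $x_i$, $(d+1)x_i$ and $(1-d)x_i$ to its divergence, and $2\operatorname{Re}f=x_i$. Hence $R=2x_i$, as (12) requires.

### B. Infinite-dimensional extension

Both free theories can be written in the form

$$
\int dq\int d\sigma\,dt\ \chi^*\Big(i\partial_\sigma+\frac1{2\mu}\partial_t^2\Big)\chi, \tag{13}
$$

where $\sigma$ ranges over an interval and $q$ over a manifold $Q$ with a smooth positive measure $dq$.

- For (2), take $\chi=r^{(d-1)/2}\psi$, $\sigma=r$, $Q=S^{d-1}$ and $\mu=m$.
- For (6), take $\chi=\psi$ and $\mu=1$, and write $x=\sigma v+x_\perp$ with $v\cdot x_\perp=0$. Then $q=(x_\perp,v)$ and $dq=|v|\,d^{d-1}x_\perp\,d^dv$.

The complete symmetry algebra of (13) is

$$
\boxed{\ \mathrm{Vect}(Q)\ltimes C^\infty\big(Q,\mathfrak{carrsch}(1+1)\big)\ } \tag{14}
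$$

The proof is the calculation of [3] with parameters. Put $\mathbb X=a\partial_\sigma+b\partial_t+c^\alpha\partial_\alpha+f$, where $\alpha$ labels coordinates on $Q$, and let a prime denote $\partial_\sigma$. Compare coefficients in (12), using the operator in (13).

The terms $\partial_t\partial_\sigma$ and $\partial_t\partial_\alpha$ give $\partial_ta=\partial_tc^\alpha=0$. The term $\partial_\alpha$ then gives $c^\alpha=c^\alpha(q)$. The terms $\partial_\sigma$ and $\partial_t^2$ give $R=a'=2\partial_tb$, so

$$
b=\tfrac12a't+\beta(\sigma,q).
$$

The term $\partial_t$ gives $\partial_tf=-i\mu b'$, so

$$
f=-i\mu\big(\tfrac14a''t^2+\beta't\big)+f_0(\sigma,q).
$$

The zeroth-order term is

$$
\mu\big(\tfrac14a'''t^2+\beta''t\big)+i\big(f_0'-\tfrac14a''\big)=0.
$$

Together with the second relation in (12), this yields

$$
\begin{aligned}
\mathbb X={}&c^\alpha\partial_\alpha+\tfrac12\operatorname{div}c+a\partial_\sigma+\big(\tfrac12a't+\beta\big)\partial_t\\
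&+\tfrac14a'-i\mu\big(\tfrac14a''t^2+\beta't\big)+i\theta(q),\qquad a'''=\beta''=0 .
\end{aligned}\tag{15}
$$

Conversely, every such operator satisfies (12). The choices $a=1,2\sigma,\sigma^2$ give $P,D,K$, the choices $\beta=1,\sigma$ give $H,B$, and $\theta$ gives $M$. Each may be multiplied by an arbitrary real function on $Q$. This proves (14).

For $Q=S^{d-1}$, equation (15) lists all symmetries of the radial action. The translations and boosts of Ref. [8] are the elements $(x_i/r)P$ and $(x_i/r)B$. The angular part of a symmetry never depends on $r$, while that of $\partial_i$ scales as $1/r$. So for $d\ge2$ no symmetry of the radial action acts as a spatial translation.

### C. Interactions

The algebra (14) is large because the free theory does not couple different lines. We now couple them. Define

$$
\varrho(t,x)=\int d^dv\,|\psi|^2,\qquad \varphi(t,x,y)=\int\frac{d^dv}{(2\pi)^{d/2}}\,e^{iv\cdot y}\,\psi,
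$$

and set

$$
I_1=\int dt\,d^dx\ \varrho^{\,1+2/d},\qquad I_2=\int dt\,d^dx\,d^dy\ |\varphi|^{\nu},\qquad \nu=2+\frac4{2d-1}.
$$

Both terms are local in spacetime. The Fourier transform in the mass generalizes the one used in [15].

**For $d\ge2$ and $g_1g_2\neq0$, the symmetry algebra of $I_0-g_1I_1-g_2I_2$ is exactly**

$$
\boxed{\ \mathfrak{carrsch}(d+1)\oplus\mathfrak u(1)\ } \tag{16}
$$

where $\mathfrak u(1)$ is the constant phase.

The three terms have different degrees of homogeneity in $\psi$, so a symmetry preserves each separately. Let $\mathbb X=\tau\partial_t+\xi\cdot\partial+\eta\cdot\partial_v+f$ be a symmetry of $I_0$.

**The first interaction.** By (12), $\delta|\psi|^2$ is the divergence of $|\psi|^2(\tau,\xi,\eta)$ minus $R|\psi|^2$. Take $\psi=u(t,x)\,w(t,x,v)$ with $\int d^dv\,|w|^2=1$, and let a bar denote the $v$-average with weight $|w|^2$. Integration by parts gives

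$$
\delta I_1=\frac1d\int dt\,d^dx\ \varrho^{\,1+2/d}\Big[2\big(\partial_t\bar\tau+\partial\cdot\bar\xi\,\big)-(d+2)\bar R\Big].
$$

Since $u$ is arbitrary, the bracket must vanish pointwise.

Choose $w=\sqrt\lambda\,w_1(v)+\sqrt{1-\lambda}\,w_2(v)$, where $w_1,w_2$ are normalized bumps with disjoint supports and $0<\lambda(t,x)<1$. The gradient of $\lambda$ at a point is arbitrary. Its coefficient is the difference between the two averages of $(\tau,\xi)$. Hence $\tau$ and $\xi$ do not depend on $v$. Using $R=2\partial_t\tau$, the remaining condition is

$$
\partial\cdot\xi=\tfrac12(d+1)R. \tag{17}
$$

Conversely, if $\tau,\xi$ are independent of $v$ and (17) holds, then $\delta\varrho^{1+2/d}$ is a spacetime divergence. All generators (7) have these properties.

We next solve these conditions. By (15), $\xi$ is independent of $t$, and $\tau=\frac12Rt+\beta$. The functions $R(x)$ and $\beta(x)$ are affine along every line, and hence affine. The coefficients of $\partial_i$ and $\partial_{v_i}$ in (12) give

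$$
\eta=(v\cdot\partial)\xi-Rv,\qquad (v\cdot\partial)\eta=0. \tag{18}
$$

Subtracting a combination of the $K_i$ makes $R$ constant. Then (18) gives $(v\cdot\partial)^2\xi=0$, so $\xi$ is affine. Subtracting $P_i,D_{ij},H,B_i$ sets $\xi=\beta=0$. Now (17) gives $R=0$, and (18) gives $\eta=0$. By (15), what remains is a phase $i\theta(x,v)$ with $v\cdot\partial\theta=0$.

**The second interaction.** For every generator in (7), $\eta=Av$ with a matrix $A(x)$. Also, $\operatorname{Im}f$ is linear in $v$, and $\operatorname{Re}f$ is independent of $v$. Equations (17) and (18) give $\operatorname{tr}A=\frac12(1-d)R$.

Under the Fourier transform, $iv\mapsto\partial_y$ and $(Av)\cdot\partial_v\mapsto-(A^{T}y)\cdot\partial_y-\operatorname{tr}A$. Using (12), we obtain

$$
\delta\varphi=U\varphi+\tfrac12(\operatorname{div}U-R)\,\varphi,
$$

where $U$ is a real vector field in $(t,x,y)$ with

$$
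\operatorname{div}U=\partial_t\tau+\partial\cdot\xi-\operatorname{tr}A=\tfrac12(2d+1)R.
$$

Our value of $\nu$ satisfies $\frac\nu2(\operatorname{div}U-R)=\operatorname{div}U$. Thus $\delta|\varphi|^\nu$ is a divergence, and $I_2$ is invariant under $\mathfrak{carrsch}(d+1)$.

It remains to examine the phases. Appendix B shows that $i\theta$ preserves $I_2$ only if $\theta=\theta_0(x)+\theta_i(x)v_i$. The condition $v\cdot\partial\theta=0$ then says that $\theta_0$ is constant and that $\theta_i$ is a Euclidean Killing vector. So $i\theta$ is a combination of $M_i$, $S_{ij}$ and a constant phase. This proves (16).

## V. Further study on Carroll–Schrödinger

### A. Canonical quantization

The equal-position prescription of Ref. [4] applies to the free action in the form (13), with $\sigma$ as the evolution parameter. Let $\delta(q,q')$ be the delta function for the measure $dq$. We impose

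$$
[\psi(t,\sigma,q),\psi^\dagger(t',\sigma,q')]=\delta(t-t')\,\delta(q,q').
$$

This is solved by

$$
\psi=\int\frac{dE}{2\pi}\,a(E,q)\,e^{i(Et-E^2\sigma/2)},\qquad [a(E,q),a^\dagger(E',q')]=2\pi\,\delta(E-E')\,\delta(q,q').
$$

The Fock space built on $a|0\rangle=0$ has positive norm.

### B. Transition amplitude

Let $\Delta_t=t-t'$ and $\Delta_x=x-x'$. The Gaussian integral over $E$ gives

$$
\boxed{\ \langle0|\psi(t,x,v)\,\psi^\dagger(t',x',v')|0\rangle=\delta^d(v-v')\int d\sigma\ \delta^d(\Delta_x-\sigma v)\,\frac{e^{i\Delta_t^2/2\sigma}}{\sqrt{2\pi i\sigma}}\ } \tag{19}
$$

The amplitude is translation invariant and is supported on separations parallel to $v$. For $d=1$ and $v=m$, the coefficient of $\delta(v-v')$ is the amplitude of Ref. [4] divided by $m$. This factor comes from our normalization of $\mathbb K$.

## VI. Comments on the mass vector

For $d\geq2$ our field depends on a continuous vector in addition to spacetime. Two arguments show that this cannot be removed.

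**At the level of theory:** No field with finitely many components carries a nonzero anti-Hermitian mass vector. Suppose $H=\partial_t$ and $P_i=\partial_i$, and let $B_i$ and $J_{ij}$ be the usual Carroll vector fields plus matrix-valued functions. Assume the brackets among $H,P,B,J,M,S$ that follow from (8).

Then $M_i=[H,B_i]$ is a matrix-valued function. It is constant because it commutes with $H$ and $P_j$. The matrix $M_1+iM_2$ is an eigenvector of $\operatorname{ad}J_{12}$ with nonzero eigenvalue. All its positive powers are therefore traceless, so it is nilpotent.

If the $M_i$ are anti-Hermitian for a positive metric, this matrix is also normal, since the $M_i$ commute. It must then vanish. Applying the argument to each pair of indices gives $M_i=0$.

**At the level of algebra:** Consider a continuous unitary representation of the simply connected group of (11). The joint spectrum of the commuting operators $iM_k$ is closed and invariant under the transformations generated by the $D_{ij}$.

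By (8), the $D_{ij}$ act on the $M_k$ through the map $E\mapsto E-(\operatorname{tr}E)\mathbb 1$ on $d\times d$ matrices. For $d\ge2$ this map is onto, so they generate $GL^+(d,\mathbb R)$, which is transitive on nonzero vectors. The spectrum is therefore either $\{0\}$ or all of $\mathbb R^d$. Only for $d=1$ can a nonzero mass be fixed.

One may still restrict (6) to the sphere $|v|=m$. This theory keeps $H,P,B,J,M,S$. It also has the $z=1/2$ dilatation $t\partial_t+2x\cdot\partial+d-\frac12$, which satisfies (12) with $R=2$. It is thus a homogeneous and isotropic alternative to (2) at fixed mass, but the generators $K_i$ in (7) do not act on it.

## VII. Discussion

We have extended the Carroll–Schrödinger algebra to a finite-dimensional Lie algebra in every dimension. The $\mathfrak{sl}(2,\mathbb R)$ of the $1+1$ theory is both the conformal and the projective algebra of a line, and it is the projective reading that generalizes. The Hamiltonian and the boosts form a vector of $\mathfrak{sl}(d+1,\mathbb R)$, and the central charge becomes an antisymmetric tensor.

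Compared with the radial construction of [4,8], the algebra (8) has constant structure constants and ordinary translations. It is the unique smallest solution of the extension problem in Section III B. It is also, up to a constant phase, the exact symmetry of a local interacting action.

The scope of these statements is as follows. Uniqueness assumes commuting special generators, and we have not classified extensions with $[K_i,K_j]\ne0$. The symmetry classifications concern linear point symmetries. The interactions were constructed from the symmetry, not derived from a relativistic model, and their invariance is classical.

It would be interesting to know whether the symmetry survives quantization of the interacting theory. A natural first case is $d=2$ with $g_2=0$, where the interaction is quartic. Another question is whether (5) can be coupled to the projective Carrollian geometries that arise at timelike and spatial infinity [16].

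## Appendix A: Commutation relations

We use an embedding-space argument in the spirit of Dirac [17]. Let $X,W\in\mathbb R^{d+1}$ be linearly independent, with $X_0>0$. On functions $F(t,X,W)$, define

$$
\hat T_{AB}=X_A\frac{\partial}{\partial X_B}+W_A\frac{\partial}{\partial W_B},\qquad \hat Y_A=X_A\partial_t-iW_At,\qquad \hat Z_{AB}=-i(X_AW_B-X_BW_A).
$$

These operators satisfy (10), and all brackets not listed there vanish. They commute with

$$
\mathbb L=iX\cdot\partial_W+\tfrac12t^2,\qquad \mathbb N=X\cdot\partial_X-W\cdot\partial_W+t\partial_t+\tfrac12 .
$$

For example, $[\mathbb L,\hat Y_A]=X_At-X_At=0$. They therefore act on the solutions of $\mathbb LF=\mathbb NF=0$.

Integrating these two first-order equations from the slice $X=(1,x)$, $W=(0,v)$ gives

$$
F=X_0^{-1/2}\,e^{iW_0t^2/2X_0}\ \psi\Big(\frac t{X_0},\ \frac{X_i}{X_0},\ X_0W_i-W_0X_i\Big),
$$

with $\psi$ arbitrary. On the slice,

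$$
\frac{\partial F}{\partial X_i}=\partial_i\psi,\quad \frac{\partial F}{\partial W_i}=\partial_{v_i}\psi,\quad \frac{\partial F}{\partial X_0}=-\mathcal E\psi,\quad \frac{\partial F}{\partial W_0}=\Big(\tfrac i2t^2-x\cdot\partial_v\Big)\psi .
$$

Substituting these into $\hat T,\hat Y,\hat Z$ gives the operators (9). Hence they satisfy (10), and (8) follows.

## Appendix B: Phases preserving $I_2$

Suppose $i\theta(x,v)$ preserves $I_2$. Take $\psi=u(t,x)w(v)$ with $u$ arbitrary, and let a hat denote the Fourier transform in $v$. At each fixed $x$, the $\lambda$-derivative of $\|\widehat{e^{i\lambda\theta}w}\|_\nu^\nu$ vanishes at $\lambda=0$. This holds for every test function $w$, including $e^{i\lambda\theta}w$, so the norm is independent of $\lambda$.

Fix $v_0\ne0$ and $0<|k|<|v_0|$. With $h$ a bump function, choose

$$
w(v)=\sum_{j=-1}^{1}a_j\,\delta^{-d}\,h\Big(\frac{v-v_0-jk}{\delta}\Big),\qquad a_0=1,\quad a_{\pm1}=\kappa .
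$$

The transform of $e^{i\lambda\theta}w$ is a sum of three plane waves, with envelopes that depend on $\delta y$. As $\delta\to0$, these envelopes converge in Schwartz space to $a_je^{i\lambda\theta(v_0+jk)}\hat h$. Averaging over the fast phase $s=k\cdot y$ gives

$$
\delta^d\,\big\|\widehat{e^{i\lambda\theta}w}\big\|_\nu^\nu\ \longrightarrow\ \|\hat h\|_\nu^\nu\int_0^{2\pi}\frac{ds}{2\pi}\,\Big|1+\kappa e^{i(\lambda\theta_++s)}+\kappa e^{i(\lambda\theta_--s)}\Big|^\nu,
$$

where $\theta_\pm=\theta(v_0\pm k)-\theta(v_0)$. The coefficient of $\kappa^2$ in the integral is

$$
\nu+\tfrac12\nu(\nu-2)\big[1+\cos\lambda(\theta_++\theta_-)\big].
$$

Since $\nu>2$, independence of $\lambda$ requires $\theta_++\theta_-=0$. Letting $k\to0$ shows that the Hessian of $\theta$ in $v$ vanishes. For $d\ge2$ the set $\mathbb R^d\setminus\{0\}$ is connected, so $\theta$ is affine in $v$.
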